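\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amscd,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\height}{ht}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\renewcommand{\bar}{\overline}

\title[Strict closure and common resolutions]{Strict closure and common resolutions of singularities in arbitrary dimension}
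\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the work of Arf, Zariski and Lipman, the strict closure of a curve singularity is its largest finite birational extension with the same multiplicity sequences. We extend this theory to arbitrary dimension. For a finite birational morphism $X'\to X$ of varieties in characteristic zero, we prove that $X$ and $X'$ can be resolved by the same equimultiple blow-ups, with equal multiplicities at every stage, if and only if $Y\times_{X'}Y=Y\times_XY$ for some resolution $Y$. The largest such $X'$ is given by an explicit closure operation, which agrees with the strict closure in codimension one. We also prove that an excellent integral scheme of any characteristic and its strict closure have the same multiplicities along every sequence of blow-ups in regular equimultiple centers. Examples show that both theorems are sharp.
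\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the geometric meaning of the strict closure in arbitrary dimension. For a domain $R$ with integral closure $\bar R$, the \emph{strict closure}, defined by Lipman \cite{L1}, is
\[
R^*=\{\alpha\in\bar R\mid \alpha\otimes1=1\otimes\alpha\text{ in }\bar R\otimes_R\bar R\}.
\]
It comes from the theory of curves. Among the finite birational extensions of a curve singularity that have the same multiplicity sequences, there is a largest one, the Arf closure (\cite{Ar}, \cite[\S3]{L1}). Zariski conjectured that the Arf closure is $R^*$. This was proved by Lipman for rings containing a field \cite[Theorem 4.6]{L1}, and in general in \cite{C}. Thus a single tensor product decides whether a finite birational extension changes the resolution process of a curve.

In higher dimension, the algebra of strict closure has been developed in \cite{C,EGI,I1,I2}. For instance, Isobe \cite[Theorem A]{I2} showed that a Noetherian domain satisfying $(S_2)$ is strictly closed exactly when its $v$-class semigroup is Clifford. In \cite{C,I2}, the connection with Arf's theory is made by localizing at prime ideals of height one. This leaves open what strict closure has to do with multiplicities and resolution in higher codimension, and that is the question we answer.

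Let $f:X'\to X$ be a finite birational morphism of excellent integral schemes. We call $f$ \emph{neutral} if it is bijective and preserves the residue field and the multiplicity at every point. A blow-up is \emph{permissible} if its center is regular and the multiplicity is locally constant along the center. The blow-ups in Hironaka's resolution are of this kind. If $f$ is neutral, then the permissible centers of $X$ and $X'$ correspond, and blowing up corresponding centers gives a new finite birational morphism (Lemma~\ref{lift}). The new morphism need not be neutral. As long as it is, we can continue, and we obtain a diagram
\begin{equation}\label{ladder}
\begin{CD}
X'_n @>>> \cdots @>>> X'_1 @>>> X'_0=X'\\
@VV{f_n}V @. @VV{f_1}V @VV{f_0=f}V\\
X_n @>>> \cdots @>>> X_1 @>>> X_0=X.
\end{CD}
\end{equation}
We say that the sequence of permissible blow-ups is \emph{common} to $X$ and $X'$ if $f_0,\ldots,f_n$ are all neutral. It is a \emph{common resolution} if, moreover, $X_n$ is regular. In that case $X'_n=X_n$.

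We first determine when a common resolution exists. For an excellent domain $R$, put
\[
R^\sharp=\left\{\alpha\in\bar R\ \middle|\
\begin{array}{l}
\text{there is a nonzero ideal $I$ of $\bar R$ such that}\\
\text{$\alpha a\otimes b=a\otimes\alpha b$ in $I\otimes_RI$ for all $a,b\in I$}
\end{array}\right\}.
\]
Lipman's definition is the case $I=\bar R$. The ring $R^\sharp$ commutes with localization, so it defines a sheaf $\cO_X^\sharp$.

\begin{thma}[Theorem~\ref{mainA}]
For a finite birational morphism $X'\to X$ of varieties over a field of characteristic zero, the following are equivalent.
\begin{enumerate}[$(1)$]
\item $X$ and $X'$ have a common resolution.
\item $\cO_{X'}\subseteq\cO_X^\sharp$.
\item $Y\times_{X'}Y=Y\times_XY$ for some resolution of singularities $Y\to X'$.
\item $Y\times_{X'}Y=Y\times_XY$ for some proper surjective morphism $Y\to X'$.
\item $\cM\otimes_{\cO_X}\cM=\cM\otimes_{\cO_{X'}}\cM$ for some coherent $\cO_{X'}$-module $\cM$ with support $X'$.
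\end{enumerate}
\end{thma}

The equalities in (3) and (4) are equalities of schemes. By Theorem A, $R^\sharp$ is the largest finite birational extension that has a common resolution with $R$, so it plays the role of the Arf closure in every dimension. We have $R^\sharp=R^*$ whenever $R^*$ satisfies $(S_2)$ (Proposition~\ref{sharp}). In dimension one we thus recover the classical theorem. We also obtain a geometric characterization of the domains studied in \cite{I2} (Corollary~\ref{clifford}).

Our second result says that the strict closure itself has a stronger property. Every sequence of permissible blow-ups is common, and this holds in all characteristics, including mixed characteristic.

\begin{thmb}[Theorem~\ref{mainB}]
Let $X'\to X$ be a finite birational morphism of excellent integral schemes with $\cO_{X'}\subseteq\cO_X^*$. Then every sequence of permissible blow-ups of $X$, or of $X'$, is common to $X$ and $X'$. In particular, $X$ and its strict closure have the same resolutions by permissible blow-ups.
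\end{thmb}

The two closures cannot be interchanged. Theorem A fails for $R^*$, and Theorem B fails for $R^\sharp$, already for surfaces (Examples~\ref{ex1} and \ref{ex2}).

Two earlier lines of work are close to ours. Campillo and Castellanos \cite{CC1,CC2} defined Arf closures in any dimension relative to a divisorial valuation, or to a finite set of them, and compared them with strict closures in the valuation ring. Their blow-ups are taken along the chosen valuations. Abad, Bravo and Villamayor \cite{ABV} studied diagrams like \eqref{ladder} for finite morphisms of any degree. Their notion of strong transversality concerns the locus of maximal multiplicity, up to the first drop of that multiplicity, and they characterized it in characteristic zero by Rees algebras. We use their construction of the morphisms $f_i$, but we follow all points through the whole resolution process.

Both theorems rest on Lemma~\ref{division}. Under a flatness hypothesis, it shows that an identity in a tensor product can be divided by the equation of an exceptional divisor. For curves the centers are closed points, and the hypothesis is automatic. In higher dimension it has to be arranged. For Theorem A we do this by resolving a nonreduced thickening of $X$, and for Theorem B by using big Cohen--Macaulay algebras.

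Section~\ref{sec:blow} contains the preliminaries on permissible blow-ups and the division lemma. Section~\ref{sec:bal} treats $R^\sharp$ and the modules in condition (5). Theorem A is proved in Section~\ref{sec:A} and Theorem B in Section~\ref{sec:B}. The examples are in Section~\ref{sec:ex}.

\section{Permissible blow-ups of finite birational morphisms}\label{sec:blow}

From now on, $f:X'\to X$ is a finite birational morphism of separated, Noetherian, excellent integral schemes. We regard sheaves on $X'$ as sheaves on $X$. For $p\in X$, we call the extension
\[
R=\cO_{X,p}\subseteq S=(f_*\cO_{X'})_p
\]
the \emph{stalk} of $f$ at $p$, and we write $\m$ and $k$ for the maximal ideal and the residue field of $R$. A \emph{resolution} is a projective birational morphism from a regular integral scheme.

For a ring extension $R\subseteq S$ and $s\in S$, put $\delta(s)=s\otimes1-1\otimes s\in S\otimes_RS$. This element acts on $M\otimes_RN$ for all $S$-modules $M,N$. We have
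\begin{equation}\label{leibniz}
\delta(st)=(s\otimes1)\delta(t)+(1\otimes t)\delta(s),
\end{equation}
so the elements $s$ for which $\delta(s)$ acts as zero form an $R$-subalgebra of $S$. For a scheme $Y$ over $X'$, the elements $\delta(s)$ are local equations of the closed subscheme $Y\times_{X'}Y$ of $Y\times_XY$.

We write $e$ for multiplicity and $\ell$ for analytic spread. An excellent local domain is universally catenary, and its completion is reduced and equidimensional. The following results therefore apply.

\begin{thm}\label{facts}
Let $R$ be an excellent local domain.
\begin{enumerate}[$(1)$]
\item {\rm(\cite[(40.6)]{N})} $R$ is regular if and only if $e(R)=1$.
\item {\rm(\cite[p.~121]{L2})} If $P$ is prime and $R/P$ is regular, then $e(R)=e(R_P)$ if and only if $\ell(P)=\height P$.
\item {\rm(Rees, B\"oger; \cite[\S11.3]{SH})} Let $I\subseteq J\subseteq\sqrt I$ be proper ideals with $\ell(I)=\height I$. Then $J$ is integral over $I$ if and only if $e(IR_Q)=e(JR_Q)$ for all minimal primes $Q$ of $I$.
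\end{enumerate}
\end{thm}

\begin{dfn}
A \emph{permissible center} of $X$ is a regular closed subscheme $Z\ne X$ on which the function $p\mapsto e(\cO_{X,p})$ is locally constant. The morphism $f$ is \emph{neutral} if, for each of its stalks $R\subseteq S$, the ring $S$ is local with residue field $k$ and $e(S)=e(R)$.
\end{dfn}

\begin{lem}[{cf.\ \cite[\S\S2--4]{ABV}}]\label{lift}
\leavevmode
\begin{enumerate}[$(1)$]
\item Let $R\subseteq S$ be a stalk of $f$ such that $(S,\n)$ is local with residue field $k$. Then $e(S)=e(R)$ if and only if $\n$ is integral over $\m S$.
\item If $f$ is neutral, then $Z\mapsto Z'=f^{-1}(Z)_{\rm red}$ is a bijection between the permissible centers of $X$ and those of $X'$, and $Z'\cong Z$.
\item In the situation of $(2)$, $f$ lifts to a finite birational morphism $f_1:X'_1\to X_1$ between the blow-ups. Let $R\subseteq S$ be the stalk at a point of $Z$, and let $P,P'$ be the ideals of $Z,Z'$. Then $S=R+P'$, and over $\Spec R$ the morphism $f_1$ is given by the charts
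\[
R[P/x]\subseteq S[P'/x]=R[P/x][P'/x]\qquad(0\ne x\in P).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The $R$-module $S$ has rank one and the residue fields agree, so $e(\m S)=e(R)$. Apply Theorem~\ref{facts}(3) to $\m S\subseteq\n$.

(2) The map $f$ is a homeomorphism. Let $R\subseteq S$ be a stalk, let $P$ be a prime of $R$, and let $P'$ be the prime of $S$ over it. The extension $R/P\subseteq S/P'$ is birational, by neutrality at $P$. It inherits the integrality condition in (1), so $e(R/P)=e(S/P')$. By Theorem~\ref{facts}(1), one of these rings is regular if and only if the other is. In that case they are equal, since $R/P$ is normal. As $f$ preserves multiplicities, the assertion follows.

(3) The equality $S=R+P'$ follows from (2). We have $P'=\sqrt{PS}$ and
\[
\height PS\le\ell(PS)\le\ell(P)=\height P=\height PS.
\]
By (1), applied at $P$, the ideals $PS_{P'}$ and $P'S_{P'}$ have the same multiplicity. Hence $P'$ is integral over $PS$ by Theorem~\ref{facts}(3). The Rees algebra $S[P't]$ is therefore finite over $R[Pt]$, which gives $f_1$ and its charts.
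\end{proof}

This lemma defines the diagram \eqref{ladder}, and with it the notions of common sequence and common resolution.

The next lemma is our main tool. It extends to arbitrary centers the passage from a one-dimensional ring to its blow-up in \cite[\S4]{L1} and \cite[\S4]{C}.

\begin{lem}[Division lemma]\label{division}
Let $R$ be a domain, $P$ an ideal, $0\ne x\in P$, and $R_1=R[P/x]$. For $R_1$-modules $M,N$, let $\pi:M\otimes_RN\to M\otimes_{R_1}N$ be the natural map.
\begin{enumerate}[$(1)$]
\item We have $x\cdot\Ker\pi=0$.
\item Suppose that $x$ is a non-zerodivisor on $M$ and $N$, and that $M/xM$ is flat over $R/P$. Then every $\omega\in M\otimes_RN$ with $x\omega=0$ lies in $\Ker\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{leibniz}, $\Ker\pi=\sum_{a\in P}\delta(a/x)(M\otimes_RN)$. For $a\in P$ we have $x\,\delta(a/x)=\delta(a)=0$.

(2) Multiplication by $x$ on $M$ gives an exact sequence
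\[
\Tor_1^R(M/xM,N)\xrightarrow{\ \partial\ }M\otimes_RN\xrightarrow{\ x\ }M\otimes_RN,
\]
so we must show that $\pi\partial=0$. By Lazard's theorem, $M/xM$ is a filtered colimit of finite free $R/P$-modules. Hence $\Tor_1^R(M/xM,N)$ is generated by the images of
\[
\Tor_1^R(R/P,N)=\Ker(P\otimes_RN\to N)
\]
under the maps induced by the homomorphisms $\varphi:R/P\to M/xM$. Fix $\varphi$, and lift $\varphi(1)$ to $m\in M$. The diagram
\[
\begin{CD}
0@>>>P@>>>R@>>>R/P@>>>0\\
@. @VV{a\mapsto(a/x)m}V @VV{r\mapsto rm}V @VV{\varphi}V\\
0@>>>M@>{x}>>M@>>>M/xM@>>>0
\end{CD}
\]
commutes. So, for $\tau=\sum a_j\otimes n_j\in P\otimes_RN$ with $\sum a_jn_j=0$, we get
\[
\pi\partial\varphi_*(\tau)=\sum (a_j/x)m\otimes n_j=m\otimes\sum(a_j/x)n_j
\quad\text{in }M\otimes_{R_1}N.
\]
The element $\sum(a_j/x)n_j$ of $N$ is killed by $x$, and hence is zero.
\end{proof}

\section{Balanced modules and the closure \texorpdfstring{$R^\sharp$}{R\#}}\label{sec:bal}

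This section introduces the modules that appear in Theorem A and describes their behavior under blowing up.

\begin{dfn}
Let $R\subseteq S$ be a finite birational extension of domains. A finitely generated $S$-module $M$ is \emph{balanced} for $R\subseteq S$ if it is faithful and $\delta(s)$ annihilates $M\otimes_RM$ for all $s\in S$. The second condition says that $M\otimes_RM=M\otimes_SM$. A coherent $\cO_{X'}$-module is \emph{balanced} for $f$ if it is balanced for every stalk of $f$.
\end{dfn}

\begin{prop}\label{sharp}
Let $R$ be an excellent domain.
\begin{enumerate}[$(1)$]
\item $R^\sharp$ is a ring between $R^*$ and $\bar R$. There is a nonzero ideal $I$ of $\bar R$ such that $IJ$ is balanced for $R\subseteq R^\sharp$ for every nonzero ideal $J$ of $\bar R$.
\item $(R^\sharp)^\sharp=R^\sharp$, and the formation of $R^\sharp$ commutes with localization.
\item $(R^\sharp)_P=(R^*)_P$ for every prime $P$ of $R$ of height one. If $R^*$ satisfies $(S_2)$, then $R^\sharp=R^*$.
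\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $I,J$ be ideals of $\bar R$. If $\delta(\alpha)$ kills $I\otimes_RI$, then it kills $IJ\otimes_RIJ$. Indeed, the latter is the sum of the images of the former under the maps $b\otimes b'$ with $b,b'\in J$. So any finitely many elements of $R^\sharp$ admit a common ideal $I$, and $R^\sharp$ is an $R$-algebra by \eqref{leibniz}. It is finite over $R$, because $\bar R$ is. Take $I$ common to a finite set of generators.

(2) Let $I$ be as in (1), and suppose that $\delta(\alpha)$ kills $J\otimes_{R^\sharp}J$ with $J\neq0$. Then it kills $IJ\otimes_{R^\sharp}IJ=IJ\otimes_RIJ$, so $\alpha\in R^\sharp$.

Next, let $W\subseteq R\setminus\{0\}$ be multiplicatively closed. Clearly $W^{-1}R^\sharp\subseteq(W^{-1}R)^\sharp$. Suppose that $\alpha\in\bar R$ and that $\delta(\alpha)$ kills $W^{-1}(J\otimes_RJ)$. Since $J\otimes_RJ$ is finitely generated, it is killed by $w\delta(\alpha)=\delta(w\alpha)$ for some $w\in W$. This gives the other inclusion.

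(3) The ring $\bar R_P$ is a semi-local Dedekind domain, so its nonzero ideals are free of rank one. Thus $(R_P)^\sharp=(R_P)^*=(R^*)_P$. By the dimension formula, each height-one prime $Q$ of $R^*$ contracts to a height-one prime of $R$. Hence $R^\sharp\subseteq\bigcap_Q(R^*)_Q$, and this intersection is $R^*$ when $R^*$ satisfies $(S_2)$.
\end{proof}

\begin{lem}\label{proj}
Let $R\subseteq S$ be a finite birational extension of Noetherian domains. Let $A=\bigoplus_{n\ge0}A_n$ be a graded $S$-algebra such that $A_0$ is finite over $S$ and $A$ is generated over $A_0$ by finitely many elements of degree one. Suppose that $Y=\Proj A\to\Spec S$ is surjective and that $Y\times_SY=Y\times_RY$. Then $A_n$ is balanced for all $n\gg0$.
\end{lem}

\begin{proof}
The generic fiber of $Y$ is nonempty, so each $A_n$ is faithful. We have $Y\times_RY=\Proj E$ for the Segre product $E=\bigoplus_nA_n\otimes_RA_n$, which is generated over $E_0$ by finitely many elements of degree one. For $s\in S$, the element $\delta(s)\in E_0$ vanishes on $\Proj E$. It is therefore killed by a power of each of these generators, and so it kills $E_n$ for $n\gg0$. Apply this to a finite set of generators of $S$ over $R$.
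\end{proof}

\begin{lem}\label{scalar}
Let $R\subseteq S$ be a stalk of $f$, and let $M$ be balanced for it.
\begin{enumerate}[$(1)$]
\item If $P$ is a prime of $R$ and $M/PM$ is free over $R/P$, then there is a prime $P'$ of $S$ over $P$ with $S/P'=R/P$ and $P'M=PM$.
\item $S$ is local with residue field $k$, and $e(S)=e(R)$.
\end{enumerate}
In particular, $f$ is neutral if it admits a balanced module.
\end{lem}

\begin{proof}
(1) The $S$-module $N=M/PM$ is nonzero by Nakayama's lemma. Choose $n_0\in N$ and an $R$-linear map $\lambda:N\to R/P$ with $\lambda(n_0)=1$. For $s\in S$ and $n\in N$, we have $sn\otimes n_0=n\otimes sn_0$ in $N\otimes_RN$. Applying $1\otimes\lambda$ gives $sn=\lambda(sn_0)n$. Thus $S$ acts on $N$ through a homomorphism of $R$-algebras $S\to R/P$. Let $P'$ be its kernel.

(2) By (1) with $P=\m$, there is a maximal ideal $\n$ of $S$ with $S/\n=k$ and $\n M=\m M$. Since $M$ is faithful, the determinant trick shows that $\n$ is integral over $\m S$. Hence $\n$ is the only maximal ideal of $S$, and Lemma~\ref{lift}(1) applies.
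\end{proof}

Recall that a coherent sheaf $\cM$ is \emph{normally flat} along a closed subscheme $Z$ with ideal $\mathcal P$ if $\mathcal P^n\cM/\mathcal P^{n+1}\cM$ is flat over $\cO_Z$ for all $n\ge0$. Its \emph{strict transform} on the blow-up of $Z$ is the sheaf associated with $\bigoplus_n\mathcal P^n\cM$.

\begin{prop}\label{transform}
Let $\cM$ be balanced for $f$, and let $Z$ be a permissible center of $X$ along which the $\cO_X$-module $\cM$ is normally flat. Then the strict transform of $\cM$ is an $\cO_{X'_1}$-module, and it is balanced for $f_1$.
\end{prop}

\begin{proof}
By Lemma~\ref{scalar}, $f$ is neutral, so $f_1$ exists. We work at a point of $Z$, with the notation of Lemma~\ref{lift}(3). Let $M$ be the stalk of $\cM$, and put $R_1=R[P/x]$. On this chart the strict transform is
\[
M_1=\bigcup_{n\ge0}x^{-n}P^nM\subseteq M[1/x].
\]
By Lemma~\ref{scalar}(1), we have $P'M=PM$. So $M_1$ is a finitely generated faithful module over $S[P'/x]=R_1[P'/x]$.

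The element $x$ is a non-zerodivisor on $M_1$. The quotient $M_1/xM_1$ is the colimit of the modules $P^nM/P^{n+1}M$ under multiplication by $x$, and hence is flat over $R/P$. Let $y\in P'$, $w=y/x$, and $m,m'\in M$. In $M_1\otimes_RM_1$ we have
\[
x(wm\otimes m'-m\otimes wm')=ym\otimes m'-m\otimes ym'=0.
\]
Lemma~\ref{division}(2) gives $wm\otimes m'=m\otimes wm'$ in $M_1\otimes_{R_1}M_1$. Since $M$ generates $M_1$ over $R_1$, the element $\delta(w)$ kills $M_1\otimes_{R_1}M_1$. The elements $w$ generate $S[P'/x]$ as an $R_1$-algebra, so $M_1$ is balanced.
\end{proof}

\section{Common resolutions}\label{sec:A}

We now prove Theorem A. The assumption on the characteristic enters only through the following form of Hironaka's theorem, in which the scheme is allowed to be nonreduced.

\begin{thm}[{\cite[Chapter 0, Main Theorem ${\rm I}^*$]{H}}]\label{hironaka}
Let $W$ be a separated scheme of finite type over a field of characteristic zero. There is a sequence of blow-ups $W_n\to\cdots\to W_0=W$ such that each center is regular, each $W_i$ with $i<n$ is normally flat along its center, and $(W_n)_{\rm red}$ is regular.
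\end{thm}

\begin{thm}\label{mainA}
If $X$ is a variety over a field of characteristic zero, then the following are equivalent.
\begin{enumerate}[$(1)$]
\item $X$ and $X'$ have a common resolution.
\item $\cO_{X'}\subseteq\cO_X^\sharp$.
\item $Y\times_{X'}Y=Y\times_XY$ for some resolution $Y\to X'$.
\item $Y\times_{X'}Y=Y\times_XY$ for some proper surjective morphism $Y\to X'$.
\item There is a balanced module for $f$.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(3)$: Let \eqref{ladder} be a common resolution, and put $Y=X_n=X'_n$. We prove $Y\times_{X'_i}Y=Y\times_{X_i}Y$ by descending induction on $i$. The case $i=n$ is clear.

Let $i<n$. Let $B,C$ be the local rings of two points of $Y$ over the same point $p\in X_i$, and let $R\subseteq S$ be the stalk of $f_i$ at $p$. Every local ring of $Y\times_{X_i}Y$ is a localization of such a ring $B\otimes_RC$. So it suffices to show that $\delta(S)=0$ in $B\otimes_RC$. If $p$ is outside the center, this is the induction hypothesis.

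Otherwise, let $P,P'$ be the ideals of the centers. The ideals $PB$ and $PC$ are principal. The elements of $P$ that do not generate $PB$ form a proper subgroup of $P$, and likewise for $PC$. A group is not the union of two proper subgroups, so some $x\in P$ generates both ideals. Then $B$ and $C$ are algebras over the chart $R[P/x]\subseteq S[P'/x]$ of $f_{i+1}$. For $y\in P'$, the induction hypothesis gives $\delta(y/x)=0$ in $B\otimes_{R[P/x]}C$. By Lemma~\ref{division}(1),
\[
\delta(y)=x\,\delta(y/x)=0\quad\text{in }B\otimes_RC.
\]
Since $S=R+P'$, the induction is complete.

$(3)\Rightarrow(2)$: We may assume that $X=\Spec R$ and $X'=\Spec S$. As $Y$ is normal, it is projective and birational over $\Spec\bar R$. So $Y=\Proj\bar R[It]$ for a nonzero ideal $I$ of $\bar R$. By Lemma~\ref{proj}, some power of $I$ is balanced for $R\subseteq S$. Hence $S\subseteq R^\sharp$.

$(2)\Rightarrow(5)$: Cover $X$ by finitely many affine open sets, and choose an ideal as in Proposition~\ref{sharp}(1) for each of them. Extend these to coherent ideals on the normalization of $X$. Their product is balanced for $f$.

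$(3)\Rightarrow(4)$ is clear.

$(4)\Rightarrow(5)$: The equality in (4) passes to every scheme over $Y$. By Chow's lemma, we may assume that $Y=\Proj\mathcal A$, where $\mathcal A$ is a graded $\cO_{X'}$-algebra generated by a coherent sheaf in degree one. Lemma~\ref{proj}, applied on a finite affine cover, shows that $\mathcal A_n$ is balanced for $n\gg0$.

$(5)\Rightarrow(1)$: Let $\cM$ be balanced. We apply Theorem~\ref{hironaka} to the idealization
\[
W=\Spec_X(\cO_X\ltimes\cM),
\]
and we stop the sequence as soon as $(W_n)_{\rm red}$ is regular. We show by induction on $i$ that the schemes $X_j=(W_j)_{\rm red}$ with $j\le i$ form a common sequence, and that $W_i=\Spec_{X_i}(\cO_{X_i}\ltimes\cM_i)$ with $\cM_i$ balanced for $f_i$. For $i=0$ this follows from Lemma~\ref{scalar}.

Let $i<n$, and let $Z$ be the center in $W_i$. Since $Z$ is regular, it is a closed subscheme of $X_i$. Since $X_i$ is not regular, $Z\ne X_i$. At a point of $Z$, write the local ring of $W_i$ as $R\ltimes M$ and the ideal of $Z$ as $\mathfrak P=P\oplus M$. For $m\ge1$ we have $\mathfrak P^m=P^m\oplus P^{m-1}M$, and so
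\[
\mathfrak P^m/\mathfrak P^{m+1}=P^m/P^{m+1}\oplus P^{m-1}M/P^mM.
\]
Hence both $\cO_{X_i}$ and $\cM_i$ are normally flat along $Z$. The freeness of the modules $P^m/P^{m+1}$ gives $\ell(P)=\height P$, so $Z$ is permissible by Theorem~\ref{facts}(2).

The formula for $\mathfrak P^m$ also shows that $X_{i+1}$ is the blow-up of $X_i$ along $Z$, and that $W_{i+1}=\Spec_{X_{i+1}}(\cO_{X_{i+1}}\ltimes\cM_{i+1})$. Here $\cM_{i+1}$ is the strict transform of $\cM_i$, twisted by the invertible sheaf $\cO_{X_{i+1}}(-1)$. Being balanced is a local condition on $X_{i+1}$, so $\cM_{i+1}$ is balanced for $f_{i+1}$ by Proposition~\ref{transform}. Then $f_{i+1}$ is neutral by Lemma~\ref{scalar}. This completes the induction. Since $X_n$ is regular, we have a common resolution.
\end{proof}

For domains satisfying $(S_2)$, the theorem gives a geometric meaning to strict closedness, and hence to Clifford $v$-regularity.

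\begin{cor}\label{clifford}
Let $R$ be a domain of finite type over a field of characteristic zero. Then $R^\sharp$ is the largest finite birational extension that has a common resolution with $R$. If $R$ satisfies $(S_2)$, then the following are equivalent.
\begin{enumerate}[$(1)$]
\item $R=R^*$.
\item The $v$-class semigroup of $R$ is a Clifford semigroup.
\item No finite birational extension $S\ne R$ has a common resolution with $R$.
\end{enumerate}
\end{cor}

\begin{proof}
The first assertion is part of Theorem~\ref{mainA}. It shows that (3) means $R=R^\sharp$, which is equivalent to (1) by Proposition~\ref{sharp}. The equivalence of (1) and (2) is \cite[Theorem A]{I2}.
\end{proof}

\section{Permissible blow-ups of strict closures}\label{sec:B}

In this section the characteristic is arbitrary. We prove Theorem B in the following slightly stronger form.

\begin{thm}\label{mainB}
Suppose that $Y\times_{X'}Y=Y\times_XY$ for some finite surjective morphism $Y\to X'$. Then $f$ is neutral, and every sequence of permissible blow-ups of $X$, or of $X'$, is common to $X$ and $X'$. This applies, with $Y$ the normalization, whenever $\cO_{X'}\subseteq\cO_X^*$.
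\end{thm}

The module $\cO_Y$ is balanced, but it need not be normally flat along a given center. We therefore need another source of flatness.

An algebra $B$ over a Noetherian local ring $D$ is \emph{big Cohen--Macaulay} if $\m_DB\ne B$ and every system of parameters of $D$ is a regular sequence on $B$. If $D$ is regular, then such an algebra is faithfully flat \cite[(6.7)]{HH1}. We use the weak functoriality of these algebras, which is due to Hochster and Huneke \cite{HH1,HH2} in equal characteristic and to Andr\'e \cite{An} in mixed characteristic.

\begin{thm}\label{bigCM}
Let $D_1\to\cdots\to D_m$ be local homomorphisms of complete Noetherian local domains. Then there are big Cohen--Macaulay $D_j$-algebras $B_j$ and homomorphisms $B_1\to\cdots\to B_m$ compatible with the given ones.
\end{thm}

This is often stated for $m=2$, so we indicate algebras that serve for all $m$. If the residue characteristic is positive, let $B_j$ be the $\m_{D_j}$-adic completion of the absolute integral closure $D_j^+$. It is big Cohen--Macaulay by \cite{HH1}, \cite{Bh} and \cite[Corollary 8.5.3]{BH}, and every homomorphism of domains extends to absolute integral closures. In equal characteristic zero, one takes ultraproducts of absolute integral closures of approximations in prime characteristic \cite[\S7]{AS}. The approximations are functorial once coefficient fields and generators of the maximal ideals are chosen compatibly along the sequence. See also \cite[Theorem 3.9]{HH2} and \cite{DR}.

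\begin{dfn}
A \emph{chain} at $\xi\in X'$ is a sequence of local homomorphisms $\cO_{X',\xi}\to D_1\to\cdots\to D_m$, where $m\ge1$ and the $D_j$ are complete Noetherian local domains. A \emph{CM system} on the chain is a sequence $B_1\to\cdots\to B_m$ as in Theorem~\ref{bigCM}.

We say that $f$ is \emph{CM-strict} if the following holds for every $p\in X$, with stalk $R\subseteq S$. Given points $\xi,\eta\in f^{-1}(p)$ and a chain at each of them, there are CM systems $(B_j)$ and $(C_j)$ on these chains such that $\delta(S)=0$ in $B_1\otimes_RC_1$.
\end{dfn}

Chains of arbitrary length are allowed because each blow-up will use one term.

\begin{lem}\label{start}
Under the hypothesis of Theorem~$\ref{mainB}$, $f$ is CM-strict.
\end{lem}

\begin{proof}
Let $T$ be the finite $S$-algebra defined by $Y$. Then $\Spec T\to\Spec S$ is surjective, and $\delta(S)=0$ in $T\otimes_RT$. So it suffices to find, on any chain, a CM system for which $S\to B_1$ factors through $T$.

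Choose a prime of $D_1\otimes_ST$ over the zero ideal of $D_1$, and let $D'_1$ be the quotient by it. Inductively, let $D'_{j+1}$ be the quotient of $D_{j+1}\otimes_{D_j}D'_j$ by a prime over the zero ideal of $D_{j+1}$. Each $D'_j$ is a finite extension domain of $D_j$, hence a complete local domain, and the maps $D'_j\to D'_{j+1}$ are local. Apply Theorem~\ref{bigCM} to this sequence. A big Cohen--Macaulay $D'_j$-algebra is also one over $D_j$, so we obtain the required system.
\end{proof}

\begin{lem}\label{CMneutral}
If $f$ is CM-strict, then it is neutral.
\end{lem}

\begin{proof}
Let $\cO_{X',\xi}\to D$ and $\cO_{X',\eta}\to E$ be chains of length one, with $D$ and $E$ regular. Then $B_1\otimes_RC_1$ is faithfully flat over $D\otimes_RE$. Hence $\delta(S)=0$ in $D\otimes_RE$.

First take $D$ and $E$ to be the residue fields of $\xi$ and $\eta$. For $s\in S$, the equality $s(\xi)\otimes1=1\otimes s(\eta)$ in $D\otimes_kE$ forces $s(\xi)=s(\eta)\in k$. So $S$ is local with residue field $k$. Let $\n$ be its maximal ideal; we may assume $\n\neq0$.

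Next take $E=k$ and $D=\widehat V$, where $V$ is any discrete valuation ring of the function field that dominates $S$. Then $D\otimes_RE=V/\m V$, and we obtain $\n\subseteq\m V$. By the valuative criterion \cite[\S6.8]{SH}, $\n$ is integral over $\m S$. Now apply Lemma~\ref{lift}(1).
\end{proof}

\begin{prop}\label{CMstep}
If $f$ is CM-strict, then so is the morphism $f_1$ induced by any permissible blow-up.
\end{prop}

\begin{proof}
The morphism $f_1$ exists by Lemma~\ref{CMneutral}. Let $\xi,\eta\in X'_1$ lie over the same point $p_1\in X_1$, and let $(D_j)_{j\ge1}$ and $(E_j)_{j\ge1}$ be chains at $\xi$ and $\eta$. We may assume that the image $p\in X$ of $p_1$ lies on the center. We use the notation of Lemma~\ref{lift}(3) at $p$, and choose $x\in P$ such that $p_1$ lies in the chart $R_1=R[P/x]$.

Put $T=\cO_{X'_1,\xi}$. Choose a minimal prime of $\widehat T$ inside the kernel of $\widehat T\to D_1$, and let $D_0$ be the quotient of $\widehat T$ by it. Since $\widehat T$ is equidimensional, $\dim D_0=\dim T$. Define $E_0$ in the same way from $\eta$. Then
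\[
S\to D_0\to D_1\to\cdots\qquad\text{and}\qquad S\to E_0\to E_1\to\cdots
\]
are chains at the point of $X'$ over $p$. By assumption, they carry CM systems $(B_j)_{j\ge0}$ and $(C_j)_{j\ge0}$ with $\delta(S)=0$ in $B_0\otimes_RC_0$.

We check the hypotheses of Lemma~\ref{division}(2) for $B_0$ and $C_0$. Put $d=\dim R$ and $r=\dim R/P$, and let $t$ be the transcendence degree of the residue field of $T$ over $k$. The dimension formula gives $\dim T=d-t$. Since the center is permissible, $\ell(P)=\height P=d-r$. So the fiber of $X_1\to X$ over $p$ has dimension $d-r-1$. The fiber of $X'_1\to X$ is finite over it, and therefore
\[
\dim T/\m T\le d-r-1-t=\dim T-(r+1).
\]
Let $z_1,\ldots,z_r\in R$ lift any system of parameters of $R/P$. As $PT=xT$, the ideals $(x,z_1,\ldots,z_r)T$ and $\m T$ have the same radical. The inequality shows that $x,z_1,\ldots,z_r$ is part of a system of parameters of $T$, and hence of $D_0$. It is thus a regular sequence on $B_0$. Consequently, $x$ is a non-zerodivisor on $B_0$, and $B_0/xB_0$ is a big Cohen--Macaulay algebra over $R/P$. Since $R/P$ is regular, $B_0/xB_0$ is flat over it. The same argument shows that $x$ is a non-zerodivisor on $C_0$.

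For $y\in P'$ we have $x\,\delta(y/x)=\delta(y)=0$ in $B_0\otimes_RC_0$. Lemma~\ref{division}(2) gives $\delta(y/x)=0$ in $B_0\otimes_{R_1}C_0$, and hence in $B_1\otimes_{R_1}C_1$. The elements $y/x$ generate $S[P'/x]$ over $R_1$. After localizing at $p_1$, we see that $(B_j)_{j\ge1}$ and $(C_j)_{j\ge1}$ are the required CM systems.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{mainB}$]
By Lemma~\ref{start}, $f_0=f$ is CM-strict. Suppose that $f_i$ is CM-strict. Then it is neutral by Lemma~\ref{CMneutral}, so the permissible centers of $X_i$ and $X'_i$ correspond by Lemma~\ref{lift}. For any choice of center, $f_{i+1}$ is CM-strict by Proposition~\ref{CMstep}. The theorem follows by induction.
\end{proof}

In particular, the behavior of $X$ under permissible blow-ups depends only on the normalization $\bar X$ and the equivalence relation $\bar X\times_X\bar X$ on it.

\begin{cor}
Let $R_1$ and $R_2$ be excellent domains with $R_1^*\cong R_2^*$. Then the sequences of permissible blow-ups of $\Spec R_1$ and $\Spec R_2$ correspond bijectively. At each stage the two schemes are homeomorphic, with the same residue fields and multiplicities. If one of them is regular, then they are isomorphic.
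\end{cor}

\begin{proof}
Apply Theorem~\ref{mainB} to $R_1\subseteq R_1^*$ and to $R_2\subseteq R_2^*$.
\end{proof}

\section{Examples}\label{sec:ex}

In this section $k$ is a field of characteristic zero. We put $T=k[u,v]$ and $\n=(u,v)T$, and we let $Y$ be the blow-up of $\Spec T$ at $\n$. The first example shows that $R^\sharp$ cannot be replaced by $R^*$ in Theorem A.

\begin{ex}\label{ex1}
Let $J=(u^4,u^3v,uv^3,v^4)T$ and $R=k+J$. Then $R=R^*$, but $u^2v^2\in R^\sharp\setminus R$.
\end{ex}

\begin{proof}
We have $\bar R=T$. If $\alpha\in R^*$, then $\delta(\alpha)=0$ in $T/J\otimes_kT/J$, so $\alpha\in k+J$. Thus $R=R^*$.

Put $S=k+\n^4=R+ku^2v^2$. The extension $R\subseteq S$ is an isomorphism away from the origin. Since $(u^2v^2)^2\in J^2$, it is neutral by Lemma~\ref{lift}(1). As $J^2=\n^8$, blowing up the origin in $\Spec R$ or in $\Spec S$ gives $Y$. This is a common resolution, so $S\subseteq R^\sharp$ by Theorem~\ref{mainA}.
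\end{proof}

The next example shows that $R^*$ cannot be replaced by $R^\sharp$ in Theorem B. Thus the choice of centers in the proof of Theorem A matters.

\begin{ex}\label{ex2}
Put $x=u^4$ and $z=v^4$, and let $L$ be the $k$-span of $u^2v$, $uv^2$ and $u^3+v^3$. Let
\[
A=k+L+\n^4,\qquad A'=k+\n^3,\qquad R=k[z]+xA,\qquad S=k[z]+xA'.
\]
Then $R$ and $S$ have a common resolution, but there is a sequence of two permissible blow-ups that is not common.
\end{ex}

\begin{proof}
The ideal $P=xA$ satisfies $R/P=k[z]$ and $P^2=xP$. So it defines a permissible center, by Theorem~\ref{facts}(2). The blow-ups of $P$ and of $xA'$ are $\Spec A$ and $\Spec A'$. Now blow up their origins. The second blow-up is $Y$, and its exceptional line maps to the first by $(u^2v:uv^2:u^3+v^3:0:\cdots:0)$. The points $(1:0)$ and $(0:1)$ have the same image, so $f_2$ is not injective.

We next verify condition (3) of Theorem~\ref{mainA} for $Y$. Let $B,C$ be local rings of $Y$. Since $S=R+kxu^3$, we must show that $x\,\delta(u^3)=0$ in $B\otimes_RC$. The linear systems $kx+kz$ and $L$ on $\mathbb P^1$ have no base points. So we can choose $g\in kx+kz$ generating both $\n^4B$ and $\n^4C$, and $h\in L$ generating both $\n^3B$ and $\n^3C$. By \eqref{leibniz},
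\[
\Delta=\{b\in B\cap C\mid (xh\otimes1)\delta(b)=0\text{ in }B\otimes_RC\}
\]
is a $k$-algebra. It contains $x/g$ and $z/g$, because $g\,\delta(x/g)=g\,\delta(z/g)=0$ and $x\in gB$. Moreover, $x\,\delta(h)=\delta(xh)=0$, so \eqref{leibniz} gives
\begin{equation}\label{cubic}
x\,\delta(c)=(xh\otimes1)\delta(c/h)\quad\text{for every cubic form }c.
\end{equation}
Since $xL\subseteq R$, it follows that $L/h\subseteq\Delta$.

The map $\mathbb P^1\to\mathbb P^2$ defined by $L$ is the normalization of a nodal cubic. It identifies only the points $(1:0)$ and $(0:1)$, and these are separated by $(x:z)$. Hence the two linear systems embed $\mathbb P^1$ in $\mathbb P^1\times\mathbb P^2$. The coordinate ring of the open set $gh\ne0$ of $\mathbb P^1$ is therefore $k[x/g,z/g,L/h]$. In particular, $u^3/h\in\Delta$, and \eqref{cubic} gives $x\,\delta(u^3)=0$.
\end{proof}

Finally, Theorem B does not extend to regular centers that are not equimultiple.

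\begin{ex}
Let $R=k[v,uv,u^3]$ and $S=R[u^2v]$. In $T\otimes_RT$ we have
\[
u^2v\otimes1=u\otimes uv=uv\otimes u=1\otimes u^2v,
\]
so $S\subseteq R^*$. Blow up the regular curves defined by $(uv,u^3)R$ and $(uv,u^2v,u^3)S$. With $q=v/u^2$, the charts obtained by dividing by $u^3$ are
\[
k[q,qu^2,u^3]\subseteq k[q,qu,qu^2,u^3].
\]
Blowing up the reduced lines $q=0$ now gives $k[q,u^2,u^3]\subseteq k[q,u]$. The first ring is singular and the second is regular.
\end{ex}

\begin{thebibliography}{ABV}

\bibitem[ABV]{ABV} C. Abad, A. Bravo, and O. E. Villamayor U., \emph{Finite morphisms and simultaneous reduction of the multiplicity}, Math. Nachr. \textbf{293} (2020); arXiv:1710.01805.

\bibitem[An]{An} Y. Andr\'e, \emph{Weak functoriality of Cohen--Macaulay algebras}, J. Amer. Math. Soc. \textbf{33} (2020), 363--380.

\bibitem[Ar]{Ar} C. Arf, \emph{Une interpr\'etation alg\'ebrique de la suite des ordres de multiplicit\'e d'une branche alg\'ebrique}, Proc. London Math. Soc. (2) \textbf{50} (1949), 256--287.

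\bibitem[AS]{AS} M. Aschenbrenner and H. Schoutens, \emph{Lefschetz extensions, tight closure and big Cohen--Macaulay algebras}, Israel J. Math. \textbf{161} (2007), 221--310.

\bibitem[Bh]{Bh} B. Bhatt, \emph{Cohen--Macaulayness of absolute integral closures}, arXiv:2008.08070.

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised ed., Cambridge University Press, 1998.

\bibitem[CC1]{CC1} A. Campillo and J. Castellanos, \emph{Arf closure relative to a divisorial valuation and transversal curves}, Amer. J. Math. \textbf{116} (1994).

\bibitem[CC2]{CC2} A. Campillo and J. Castellanos, \emph{Valuative Arf characteristic of singularities}, Michigan Math. J. \textbf{49} (2001).

\bibitem[C]{C} E. Celikbas, O. Celikbas, C. Ciuperc\u{a}, N. Endo, S. Goto, R. Isobe, and N. Matsuoka, \emph{On the ubiquity of Arf rings}, J. Commut. Algebra \textbf{15} (2023), 177--231.

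\bibitem[DR]{DR} G. D. Dietz and R. R.G., \emph{Big Cohen--Macaulay and seed algebras in equal characteristic zero via ultraproducts}, Proc. Amer. Math. Soc. \textbf{145} (2017).

\bibitem[EGI]{EGI} N. Endo, S. Goto, and R. Isobe, \emph{Topics on strict closure of rings}, Res. Math. Sci. \textbf{8} (2021), Article 55.

\bibitem[H]{H} H. Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero. I, II}, Ann. of Math. (2) \textbf{79} (1964), 109--203, 205--326.

\bibitem[HH1]{HH1} M. Hochster and C. Huneke, \emph{Infinite integral extensions and big Cohen--Macaulay algebras}, Ann. of Math. (2) \textbf{135} (1992), 53--89.

\bibitem[HH2]{HH2} M. Hochster and C. Huneke, \emph{Applications of the existence of big Cohen--Macaulay algebras}, Adv. Math. \textbf{113} (1995), 45--117.

\bibitem[I1]{I1} R. Isobe, \emph{When is the strict closure of rings finitely generated?}, arXiv:2606.09016.

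\bibitem[I2]{I2} R. Isobe, \emph{Divisorial ideals and $v$-class semigroups of strictly closed domains}, arXiv:2610.32134.

\bibitem[L1]{L1} J. Lipman, \emph{Stable ideals and Arf rings}, Amer. J. Math. \textbf{93} (1971), 649--685.

\bibitem[L2]{L2} J. Lipman, \emph{Equimultiplicity, reduction, and blowing up}, in: Commutative algebra (Fairfax, 1979), Lecture Notes in Pure and Appl. Math. \textbf{68}, Dekker, 1982, 111--147.

\bibitem[N]{N} M. Nagata, \emph{Local rings}, Interscience, 1962.

\bibitem[SH]{SH} I. Swanson and C. Huneke, \emph{Integral closure of ideals, rings, and modules}, Cambridge University Press, 2006.

\end{thebibliography}

\end{document}
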